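\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Local bounds on the Hermite spectral projection]
{A short proof of the local bounds on the Hermite spectral projection operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jeong, Lee, and Ryu which characterizes
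the $L^p$--$L^q$ bounds on the Hermite spectral projection $\Pi_\lambda$ over the
ball $|x|<\sqrt\lambda/2$. The proof uses the positivity of $\Pi_\lambda$, a
pointwise bound on its kernel, and an $L^2$ bound on cubes. No dyadic decomposition
is needed. The method also gives their global uniform bounds and, with an
additional argument, their bounds near $\sqrt\lambda\mathbb S^{d-1}$. We obtain the
latter in the conjectured form for all exponents outside two line segments.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of the Hermite operator $H=-\Delta+|x|^2$ on $\R^d$, $d\ge2$, are
the numbers $\lambda=2N+d$, $N\in\mathbb N_0$. If $h_n$ is the $n$-th normalized
Hermite function on $\R$, the products $\Phi_\alpha(x)=\prod_jh_{\alpha_j}(x_j)$
with $|\alpha|=N$ are an orthonormal basis of the eigenspace. The orthogonal
projection $\Pi_\lambda$ onto this space has the kernel
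\[
\Pi_\lambda(x,y)=\sum_{|\alpha|=N}\Phi_\alpha(x)\Phi_\alpha(y).
\]

Sharp $L^2$--$L^q$ bounds on $\Pi_\lambda$ are due to Karadzhov \cite{Ka},
Thangavelu \cite{Th98}, and Koch and Tataru \cite{KT}; see \cite{JLR2} for an
endpoint case. Jeong, Lee, and Ryu \cite{JLR} studied
$\|\chi_E\Pi_\lambda\chi_E\|_{p\to q}$ for general $p\le2\le q$. Our main purpose
is to give a simpler proof of their complete result for $E=\sqrt\lambda\B$, where
$\B=\{x:|x|<1/2\}$. We then apply the method to their other two theorems.

\subsubsection*{Bounds over the ball}
Let $\square=[\frac12,1]\times[0,\frac12]$. A prime on a point or a subset of
$\square$ denotes the reflection $(s,t)\mapsto(1-t,1-s)$, and square brackets
denote convex hulls. Put
\[
\fA=\Big(\frac{d+3}{2(d+1)},\frac12\Big),\quad
\fC=\Big(\frac{d^2+4d-1}{2d(d+1)},\frac{d-1}{2d}\Big),\quad
\fD=\Big(1,\frac{d-1}{2d}\Big),
\]
and $\fS=[\fC,\fD]\cup[\fC',\fD']$. With $\delta=1/p-1/q$, let
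\[
\beta(p,q)=\max\Big(-\tfrac\delta2,\ \
\tfrac d2\big(\tfrac1p+\tfrac1q\big)-\tfrac{d+1}2,\ \
\tfrac{d-1}2-\tfrac d2\big(\tfrac1p+\tfrac1q\big),\ \
\tfrac{d\delta}2-1\Big).
\]
The four expressions give the maximum on the closed polygons
$\mathcal R_1=[(\frac12,\frac12),\fA,\fC,\fC',\fA']$,
$\mathcal R_2=[\fA,(1,\frac12),\fD,\fC]$, $\mathcal R_2'$, and
$\mathcal R_3=[\fC,\fD,(1,0),\fD',\fC']$, respectively.

\begin{thm}[{\cite[Theorem 1.2]{JLR}}]\label{ball}
Let $d\ge2$, $E=\sqrt\lambda\B$, and $(1/p,1/q)\in\square$. The estimate
\begin{equation}\label{main}
\|\chi_E\Pi_\lambda\chi_E\|_{p\to q}\lesssim\lambda^{\beta(p,q)}
\end{equation}
holds if and only if $(1/p,1/q)\notin\fS$. On $\fS$ the same bound holds for the
operator norm
\begin{enumerate}
\item[$(i)$] from $L^p$ to $L^{q,\infty}$ on $(\fC,\fD]$, and from $L^{p,1}$ to
$L^q$ on $(\fC',\fD']$;
\item[$(ii)$] from $L^{p,1}$ to $L^{q,\infty}$ at $\fC$ and $\fC'$.
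\end{enumerate}
\end{thm}

In the arXiv version of \cite{JLR}, part $(i)$ is printed with
$L^p\to L^{q,\infty}$ on both segments. On $(\fC',\fD']$ it has to be read in the
dual form given above: we show in Section \ref{failure} that the
$L^p$--$L^{q,\infty}$ bound is false there.

The proof in \cite{JLR} writes $\Pi_\lambda$ as an integral of $e^{-itH}$ and
decomposes it dyadically in $t$. The pieces are estimated by a case analysis of
oscillatory integrals, a $TT^*$ lemma involving a second dyadic decomposition, and
the known $L^2$--$L^\infty$ bounds. Necessity is transplanted from the Euclidean
case by means of H\"ormander's asymptotics for the spectral function.

We leave $\Pi_\lambda$ in one piece and instead cut the functions into cubes of a
single size. This preserves positivity, so the Cauchy--Schwarz inequality handles
neighboring cubes. A pointwise bound handles the others. The resulting inequality
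controls the $L^2$ restriction constant $M$ by itself, in the form
$M^2\lesssim M^{(d-1)/d}$, and it gives the endpoint estimates at the same time.
Necessity follows by testing on radial functions. No earlier bound on
$\Pi_\lambda$ and no restriction theorem is used.

Several ideas here have precedents. Splitting a kernel into near and far parts
goes back to Tomas \cite{To}, and optimizing the splitting for characteristic
functions to Bourgain \cite{Bo}. The Euclidean estimate at $\fC$ is due to
Guti\'errez \cite{Gu}. Closest to Section \ref{positive} is the argument of Bak and
Seeger \cite{BS}, who reach the Stein--Tomas exponent by interpolating between
$\fC$ and $\fC'$. Sogge \cite{So} used $L^2$ bounds on small balls to control
$L^q$ norms of eigenfunctions. The $L^2$ bound in Lemma \ref{mass} was first
proved, by oscillatory integral methods, by Wang and Zhang \cite[Theorem 1]{WZ};
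our proof imitates the usual proof of the trace inequality for the sphere. Contour
integrals of Mehler's formula are a standard tool (see, for example, \cite{HZZ}).

\subsubsection*{Bounds near the sphere}
Let $A_\mu=\{x:\mu/2\le1-|x|\le\mu\}$ and
$\gamma(p,q)=\frac32\beta(p,q)+\frac12-\frac{d\delta}4$. This is the exponent
$\gamma$ of \cite{JLR}.

\begin{thm}\label{annulus}
Let $d\ge2$, $\lambda^{-2/3}\le\mu\le1/4$, and $E=\sqrt\lambda A_\mu$. Then
\[
\|\chi_E\Pi_\lambda\chi_E\|_{p\to q}\lesssim\lambda^{\beta(p,q)}\mu^{\gamma(p,q)},
\qquad(1/p,1/q)\in\square\setminus\fS.
\]
On $\fS$ the same bound holds for the norms in $(i)$ and $(ii)$ of Theorem
\ref{ball}.
\end{thm}

This contains \cite[Theorem 1.5]{JLR}, which leaves out two triangles of
exponents, and it proves \cite[Conjecture 1.3]{JLR} outside $\fS$. On $\fS$ we
claim only the Lorentz space bounds.

\subsubsection*{Global bounds}
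Let $\mathfrak E=(\frac{d+2}{2d},\frac12)$ and
$\mathfrak F=(\frac{d^2+2d-4}{2d(d-1)},\frac{d-2}{2(d-1)})$. These are the points
$\fA$ and $\fC$ with $d-1$ in place of $d$.

\begin{thm}[{\cite[Theorem 1.6]{JLR}}]\label{global}
If $d\ge3$, then $\|\Pi_\lambda\|_{p\to q}\lesssim1$ on
$[(\frac12,\frac12),\mathfrak E,\mathfrak F,\mathfrak F',\mathfrak E']
\setminus\{\mathfrak F,\mathfrak F'\}$, and
$\|\Pi_\lambda\|_{L^{p,1}\to L^{q,\infty}}\lesssim1$ at $\mathfrak F$ and
$\mathfrak F'$. If $d=2$, then $\|\Pi_\lambda\|_{p\to q}\lesssim1$ on $\square$.
\end{thm}

\subsection*{Organization}
Sections \ref{positive} and \ref{sec:ball} contain the whole proof of Theorem
\ref{ball}. Theorems \ref{annulus} and \ref{global} are proved in Sections
\ref{sec:annulus} and \ref{sec:global}.

\subsection*{Notation}
Implicit constants depend only on $d,p,q$ and on the constants in the hypotheses.
Cubes have sides parallel to the axes, and $f_Q=f\chi_Q$. We set
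\[
\kappa=\frac{d-1}2,\qquad p_\circ=\frac{2(d+1)}{d+3},\qquad q_*=\frac{2d}{d-1},
\qquad\varrho(X,Y)=\min_\pm|X\pm Y|.
\]

\section{Positive operators and a bootstrap argument}\label{positive}

We use the Marcinkiewicz theorem in the following form \cite[\S5.3]{BL}. Suppose
that an operator has $L^{p,1}$--$L^{q,\infty}$ bounds $B_0,B_1$ at the ends of a
segment in $\square$ which is \emph{oblique}, that is, parallel to neither axis.
Then it has the $L^p$--$L^q$ bound $CB_0^{1-\theta}B_1^\theta$ at the point of the
segment with parameter $\theta\in(0,1)$. It suffices to check the two hypotheses
on characteristic functions.

Let $\Omega\subset\R^d$ be a bounded measurable set, and let $P$ be a positive
semidefinite operator on $L^2(\Omega)$ with a bounded kernel. Write
$[f]=\inp{Pf}f^{1/2}$, so that $|\inp{Pf}g|\le[f][g]$.

\begin{prop}\label{boot}
Suppose that
\begin{align}
|P(X,Y)|&\lesssim(1+\varrho(X,Y))^{-\kappa},\label{K}\\
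[f_Q]&\lesssim R^{1/2}\|f_Q\|_2\quad\text{for every cube $Q$ of side $R>0$}.\label{M}
\end{align}
Then, for $p=1$ and $p=p_\circ$,
\begin{align}
[f]&\lesssim\|f\|_p,\label{ST}\\
|\inp{Pf}g|&\lesssim R^{1/2}\|f\|_p\|g\|_2+R^{-\kappa}\|f\|_1\|g\|_1
\quad\text{for all }R>0.\label{split}
\end{align}
\end{prop}

\begin{proof}
Let $M$ be the best constant in $[f]\le M\|f\|_p$. It is finite since $\Omega$ and
the kernel are bounded. Tile $\R^d$ by cubes of side $R$, and write $Q\sim Q'$ if
$\dist(Q',Q\cup(-Q))<R$. Each cube is related to $O(1)$ cubes, and $\varrho\ge R$
on $Q\times Q'$ if $Q\not\sim Q'$. Since $p\le2$, we have
$\sum_Q\|f_Q\|_p^2\le\|f\|_p^2$. Thus
\begin{equation}\label{splitM}
\begin{aligned}
|\inp{Pf}g|&\le\sum_{Q\sim Q'}[f_Q][g_{Q'}]+CR^{-\kappa}\|f\|_1\|g\|_1\\
&\lesssim MR^{1/2}\|f\|_p\|g\|_2+R^{-\kappa}\|f\|_1\|g\|_1.
\end{aligned}
\end{equation}
It remains to show $M\lesssim1$. For $p=1$ this follows from \eqref{K}.

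Take $|g|=\chi_G$ in \eqref{splitM} and choose $R$ so that the two terms are
equal. The power of $|G|$ which results is $\frac{d+1}{2d}=1/q_*'$, so
\begin{equation}\label{weak}
\|Pf\|_{q_*,\infty}\lesssim(M\|f\|_p)^{\frac{d-1}d}\|f\|_1^{\frac1d}.
\end{equation}
For $p=p_\circ$ and characteristic functions $f$, this is the restricted weak type
estimate at $\fC$, with constant $CM^{(d-1)/d}$. Since $P$ is self-adjoint, the
same holds at $\fC'$. The midpoint of $[\fC,\fC']$ is $(1/p_\circ,1/p_\circ')$.
Hence
\[
M^2\le\|P\|_{p_\circ\to p_\circ'}\lesssim M^{\frac{d-1}d},
\]
and $M\lesssim1$.
\end{proof}

All other exponents are obtained by interpolation. Put
$\sigma(p,q)=\beta(p,q)+1-d\delta/2$. This function is affine on each of the four
polygons. It equals $1$ at $(\frac12,\frac12)$, it equals $\frac12$ at $\fA$,
$\fA'$, $(1,\frac12)$, $(\frac12,0)$, and it vanishes on $\mathcal R_3$.

\begin{lem}\label{interp}
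Suppose that \eqref{ST} and \eqref{split} hold for $p=1,p_\circ$, and that
$\|P\|_{2\to2}\lesssim\Lambda$. Then $\|P\|_{p\to q}\lesssim\Lambda^{\sigma(p,q)}$
on $\square\setminus\fS$, and the norms of $P$ in $(i)$ and $(ii)$ of Theorem
\ref{ball} are $O(1)$.
\end{lem}

\begin{proof}
As above, \eqref{split} gives \eqref{weak} with $M=1$. So
$P:L^{p,1}\to L^{q_*,\infty}$ has norm $O(1)$ at $\fC$ and $\fD$. Real
interpolation with this fixed target space, followed by duality, gives $(i)$ and
$(ii)$.

The inequality $|\inp{Pf}g|\le[f][g]$, together with \eqref{ST} and
$[f]\lesssim\Lambda^{1/2}\|f\|_2$, gives the strong bound at $\fA$, $\fA'$, and
the corners of $\square$. We now have the restricted weak type bound
$C\Lambda^\sigma$ at all vertices of the four polygons, and hence, by taking
geometric means, on all of $\square$. Each interior point of $\square$ outside
$\fS$ lies in the interior of an oblique segment contained in one polygon, so the
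strong bound holds there. On the side $q=2$ we use the Riesz--Thorin theorem. On
the side $p=1$ we interpolate the $L^{q_*,\infty}$ bound on $Pf$ with its $L^2$ or
$L^\infty$ bound. The other two sides follow by duality.
\end{proof}

\section{Bounds over $\sqrt\lambda\B$: Proof of Theorem \ref{ball}}\label{sec:ball}

For $\omega>0$ and a bounded set $E$, let $P$ be the operator on $\Omega=\omega E$
with kernel
\begin{equation}\label{defP}
P(X,Y)=\omega^{2-d}\,\Pi_\lambda(X/\omega,Y/\omega).
\end{equation}
It is positive semidefinite, and
\begin{equation}\label{scale}
\|\chi_E\Pi_\lambda\chi_E\|_{p\to q}=\omega^{d\delta-2}\|P\|_{p\to q}.
\end{equation}
The same identity holds for Lorentz spaces.

In this section $E=\sqrt\lambda\B$ and $\omega=\sqrt\lambda$, so
$\|P\|_{2\to2}\le\lambda$. By Proposition \ref{boot}, Lemma \ref{interp} with
$\Lambda=\lambda$, and \eqref{scale}, all upper bounds in Theorem \ref{ball}
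follow from \eqref{K} and \eqref{M}. We verify these in two lemmas. They carry a
parameter $\mu\in(0,1]$ for later use; for Theorem \ref{ball} it is a fixed
constant.

\subsection{The $L^2$ bound on cubes}
We use the classical bound (see \cite{AW} or \cite[Lemma 5.1]{KT})
\begin{equation}\label{hermite}
h_n(t)^2\lesssim(2n+1-t^2)^{-1/2},\qquad t^2<2n+1.
\end{equation}
When $\mu\sim1$, the weaker bound $(2n+1-t^2)h_n(t)^2\le\sqrt{2n+1}$ is enough.
It is immediate: the function $h_n'^2+(2n+1-t^2)h_n^2$ has derivative $-2th_n^2$,
so it is at most $\int|t|h_n^2\,dt\le\sqrt{2n+1}$.

\begin{lem}\label{mass}
Let $Q$ be a cube of side $r\le\mu\sqrt\lambda/(6d)$ which contains a point $y$
with $\lambda-|y|^2\ge\lambda\mu$. Then
$\|\chi_Q\Pi_\lambda\|_{2\to2}^2\lesssim r(\lambda\mu)^{-1/2}$.
\end{lem}

\begin{proof}
Let $u=\sum_{|\alpha|=N}c_\alpha\Phi_\alpha$. Since
$\sum_j(2\alpha_j+1-y_j^2)\ge\lambda\mu$, we can assign to each $\alpha$ an index
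$j(\alpha)=j$ with $2\alpha_j+1-y_j^2\ge\lambda\mu/d$. Write $u=u_1+\dots+u_d$
accordingly. If $j(\alpha)=j$ and $|t-y_j|\le r$, then
$2\alpha_j+1-t^2\ge\lambda\mu/(2d)$. As $|\alpha|$ is fixed, $\alpha$ is
determined by its entries other than the $j$-th. So orthogonality in the other
variables and \eqref{hermite} give
\[
\int_{\{x_j=t\}}|u_j|^2=\sum_{j(\alpha)=j}|c_\alpha|^2h_{\alpha_j}(t)^2
\lesssim(\lambda\mu)^{-1/2}\|u\|_2^2,\qquad|t-y_j|\le r.
\]
Now integrate in $t$ and sum over $j$.
\end{proof}

With $\mu=3/4$ we get $\|\chi_Q\Pi_\lambda\chi_Q\|_{2\to2}\lesssim
r\lambda^{-1/2}$ for every cube $Q$ of side $r$ which meets $E$, the case
$r\gtrsim\sqrt\lambda$ being trivial. After rescaling, this is \eqref{M}.

\subsection{The pointwise bound}
For $x,y\in\R^d$ put $a=|x-y|/2$ and $b=|x+y|/2$. Mehler's formula
\cite[\S1.1]{Th93} says that, for $|\zeta|<1$,
\begin{equation}\label{mehler}
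\sum_{n\ge0}\zeta^n\,\Pi_{2n+d}(\sqrt\lambda x,\sqrt\lambda y)
=\frac{e^{-\lambda(a^2/z+b^2z)}}{\pi^{d/2}(1-\zeta^2)^{d/2}},
\qquad z=\frac{1-\zeta}{1+\zeta}.
\end{equation}
We extract the $N$-th coefficient by Cauchy's formula on the unit circle, indented
inward at $\pm1$. The map $\zeta\mapsto-\zeta$ exchanges the two halves of the
circle, and it exchanges $a$ and $b$. Using $z$ as the variable on the right half,
we get
\begin{equation}\label{rep}
\Pi_\lambda(\sqrt\lambda x,\sqrt\lambda y)=c_d\big(K(a,b)+(-1)^NK(b,a)\big),
\end{equation}
where
\[
K(a,b)=\int_{\Gamma}e^{\lambda F(z)}(1-z^2)^{\frac d2-1}z^{-\frac d2}\,dz,
\qquad F(z)=\artanh z-\frac{a^2}z-b^2z.
\]
The path $\Gamma$ runs from $-i$ to $i$ along the imaginary axis, except that it
avoids $0$ along the arc $z=\rho e^{i\theta}$, $|\theta|\le\pi/2$. We are free to
choose $\rho\in(0,1/2]$, separately for the two terms.

On the arc, $\re\artanh z\le\artanh\re z\le(1+\rho^2)\re z$, so
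\begin{equation}\label{arc}
\re F(\rho e^{i\theta})\le(1-b^2+\rho^2-a^2\rho^{-2})\,\rho\cos\theta.
\end{equation}
Up to constant factors, the two straight parts contribute
\begin{equation}\label{line}
\int_\rho^1e^{i\lambda\phi(w)}m(w)\,dw,\qquad
\phi(w)=\arctan w+\frac{a^2}w-b^2w,
\end{equation}
and its complex conjugate, where $m(w)=(1+w^2)^{d/2-1}w^{-d/2}$. With
$k=w^2/(1+w^2)\le1/2$ and $D=(1-a)^2-b^2$, differentiation gives
\begin{equation}\label{deriv}
\phi'=D-\frac{(k-a)^2}k,\qquad w\phi''=2(1-k)\frac{a^2-k^2}k.
\end{equation}
In particular, $w|\phi''|\ge|\phi'-D|$.

We recall van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St}. The integral of
$e^{i\lambda\phi}$ over an interval is $O((\lambda t)^{-1})$ if $\phi'$ is
monotone and $|\phi'|\ge t$, and it is $O((\lambda t)^{-1/2})$ if $|\phi''|\ge t$.

\begin{lem}\label{point}
Suppose that $\lambda\mu^{3/2}\ge1$, $a\lesssim\mu$, $1-b^2\lesssim\mu$, and
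$|D|\gtrsim\mu$. Then
\[
|K(a,b)|\lesssim(\lambda\mu)^{\frac d2-1}(1+\lambda\sqrt\mu\,a)^{-\kappa}.
\]
\end{lem}

\begin{proof}
Take $\rho=c\max(a\mu^{-1/2},(\lambda\mu)^{-1})$ with a small constant $c$, so
that $\rho\le\sqrt\mu/2$. The desired bound is comparable to
$(\lambda\mu)^{-1/2}\rho^{-\kappa}$.

Either $a^2\rho^{-2}=\mu/c^2$ or $\lambda\mu\rho=c$. In both cases \eqref{arc}
gives $\lambda\re F\le C-\lambda\mu\rho\cos\theta$. So the arc contributes
$O(\rho^{1-d/2}(\lambda\mu\rho)^{-1})$, which is acceptable because
$\lambda\mu\rho\gtrsim1$.

By \eqref{deriv}, $\phi'$ is monotone on each side of $k=a$. Hence $(0,1]$ splits
into at most four intervals, on each of which $\phi'$ is monotone and either
$|\phi'|\ge|D|/2$ or $w|\phi''|\ge|D|/2$. Therefore
\[
\Big|\int_\rho^we^{i\lambda\phi}\Big|
\lesssim\frac1{\lambda\mu}+\Big(\frac w{\lambda\mu}\Big)^{1/2}
\lesssim\Big(\frac w{\lambda\mu}\Big)^{1/2},\qquad\rho\le w\le1.
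\]
Since $|m'|\lesssim w^{-d/2-1}$, one integration by parts bounds \eqref{line} by
$C(\lambda\mu)^{-1/2}\rho^{-\kappa}$.
\end{proof}

If $x,y\in\B$, then $(a+b)^2\le|x|^2+|y|^2<1/2$, so $D\ge(1-a-b)^2\gtrsim1$. The
same holds with $a$ and $b$ exchanged. Thus Lemma \ref{point} with $\mu=1$ applies
to both terms of \eqref{rep}. Since $X=\lambda x$ and $Y=\lambda y$, this is
\eqref{K}. The upper bounds in Theorem \ref{ball} are proved.

\subsection{Failure on $\fS$}\label{failure}
Let $\lambda=4n+d$ and $\nu=d/2-1$. Setting $y=0$ in \eqref{mehler} gives the
generating function of the Laguerre polynomials, so
$\Pi_\lambda(x,0)=\pi^{-d/2}L_n^\nu(|x|^2)e^{-|x|^2/2}$. Put $v_n=P(\cdot,0)$. By
the Mehler--Heine formula \cite[Theorem 8.1.3]{Sz}, which states that
$n^{-\nu}L_n^\nu(t/n)\to t^{-\nu/2}J_\nu(2\sqrt t)$ uniformly for bounded $t$, we
have
\[
v_n(X)\to c\,|X|^{-\nu}J_\nu(|X|)
\]
locally uniformly, with $c>0$. The limit is positive at the origin. It is not in
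$L^{q_*}(\R^d)$, since it equals $c'|X|^{-\kappa}(\cos(|X|-\kappa\pi/2)+o(1))$ at
infinity and $\kappa q_*=d$.

A radial eigenfunction of $H$ with eigenvalue $\lambda$ is determined by its value
at the origin. So $Pf=\inp f{v_n}v_n/v_n(0)$ for radial $f$, and
\[
\|P\|_{L^p\to L^{q,\infty}}\ge
\|v_n\|_{L^{p'}(\Omega)}\|v_n\|_{L^{q,\infty}(\Omega)}/v_n(0).
\]
On $[\fC',\fD']$ we have $p'=q_*$ and $\sigma=0$. As $\Omega=\lambda\B$ increases
to $\R^d$, the right side tends to infinity. Thus even the weak type version of
\eqref{main} fails on $[\fC',\fD']$. By duality, \eqref{main} fails on $[\fC,\fD]$
as well. This finishes the proof of Theorem \ref{ball}. \qed

\section{Bounds near $\sqrt\lambda\mathbb S^{d-1}$: Proof of Theorem
\ref{annulus}}\label{sec:annulus}

We now take $\omega=\sqrt{\lambda\mu}$ in \eqref{defP} and put
$\Lambda=\lambda\mu^{3/2}\ge1$. Thus
\[
P(X,Y)=(\lambda\mu)^{1-\frac d2}\,\Pi_\lambda(\sqrt\lambda x,\sqrt\lambda y),
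\qquad X=\Lambda x/\mu,\quad Y=\Lambda y/\mu.
\]
Let $\Omega$ and $\Omega^*$ be the sets of $X$ which correspond to $A_\mu$ and to
$A^*_\mu=\{x:\mu/4\le1-|x|\le9\mu/8\}$. Since
$\omega^{d\delta-2}\Lambda^\sigma=\lambda^\beta\mu^\gamma$, it suffices to verify
the hypotheses of Lemma \ref{interp} on $\Omega$.

The new difficulty is that \eqref{K} is not available near the caustic $a+b=1$.
As in \cite{JLR,JLR2}, we cut out the part of the integral near the zero of the
second derivative of the phase, and we bound that part on $L^2$ by H\"ormander's
theorem. The additional observation, which gives the larger range of exponents, is
that this part produces approximate eigenfunctions (Section \ref{quasi}).

\subsection{Away from the caustic}
Let $x,y\in A_\mu^*$. Since $P(X,-Y)=(-1)^NP(X,Y)$, we may assume $a\le b$ in
pointwise estimates. Then $\varrho=\varrho(X,Y)=2\Lambda a/\mu$. From
$2(a^2+b^2)=|x|^2+|y|^2$ we get $1-a^2-b^2\sim\mu$ and $b>0.508$.

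Let $\eps>0$ be a small constant depending only on $d$, and set
\[
\cZ=\{(x,y)\in A_\mu^*\times A_\mu^*:\ a\le b,\ |a+b-1|\le2\eps\mu\}.
\]
Write $\xi=(x-y)/2$ and $\eta=(x+y)/2$, and let $\vartheta$ be the angle between
them. The numbers $1-|x|^2$ and $1-|y|^2$ equal
$1-(a+b)^2+2ab(1\mp\cos\vartheta)$. Hence, with constants independent of small
$\eps$,
\begin{equation}\label{geom}
a\sim\mu,\qquad\sin\vartheta\sim1,\qquad a\le0.495\qquad\text{on }\cZ.
\end{equation}

\begin{lem}\label{offc}
Let $x,y\in A_\mu^*$ and $a\le b$. There are constants $C_0,c>0$ such that
$|P(X,Y)|\lesssim e^{-c\varrho}$ if $a\ge C_0\mu$. Moreover, \eqref{K} holds if
$|a+b-1|\ge\eps\mu$.
\end{lem}

\begin{proof}
For the first claim, apply Cauchy's formula to \eqref{mehler} on the circle
$\zeta=e^{-s+i\theta}$, $|\theta|\le\pi$, with $s=\sqrt\mu$. There
$2\re z=(1+|z|^2)\tanh s$, $|z|\gtrsim|\theta|$, and $|1-\zeta^2|\gtrsim s$. The
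integrand is therefore $O(s^{-d/2}e^{\lambda(s-S\tanh s)/2})$, where
\[
S=a^2+b^2+a^2|z|^{-2}+b^2|z|^2\ge1-C\mu+a/2+|z|^2/8.
\]
Since $s/\tanh s\le1+\mu$, the exponent is at most $-c\lambda s(2a+\theta^2)$ if
$C_0$ is large. Integrating in $\theta$, we get
\[
|P(X,Y)|\lesssim(\lambda\mu)^{1-\frac d2}s^{-\frac d2}(\lambda s)^{-\frac12}
e^{-c\varrho}=\Lambda^{-\kappa}e^{-c\varrho}.
\]

For the second claim we may assume $a\le C_0\mu$, so $\varrho\lesssim\Lambda$.
Lemma \ref{point} applies to $K(a,b)$, since $|D|\ge|a+b-1|$. For $K(b,a)$ take
$\rho=1/4$, and use \eqref{arc} and \eqref{deriv} with $a$ and $b$ exchanged. As
$b>0.508$, we have $\re F\le-\rho\cos\theta$ on the arc and $|\phi''|\gtrsim1$ on
$[\rho,1]$. So $K(b,a)=O(\lambda^{-1/2})$, and this term contributes
$O(\Lambda^{-\kappa})$ to $P(X,Y)$, whatever the value of $a+b$.
\end{proof}

Tile $\R^d$ by cubes $Q$ of side $c\Lambda$, with $c$ small. By \eqref{geom}, no
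pair $X,Y\in Q\cap\Omega^*$ corresponds to a point of $\cZ$. So Lemmas \ref{offc}
and \ref{mass} give \eqref{K} and \eqref{M} on $Q\cap\Omega^*$, and Proposition
\ref{boot} applies on this set. For $f$ supported in $\Omega^*$ and $1\le p\le2$
we have
\[
[f]^2\lesssim\sum_Q[f_Q]^2+\|f\|_p^2.
\]
Indeed, we use the Cauchy--Schwarz inequality for those pairs of cubes on which
$\varrho\le2C_0\Lambda$ somewhere, and the exponential decay with Young's
inequality for the others. It follows that, for $f$ supported in $\Omega^*$,
\begin{equation}\label{KT}
[f]\lesssim\|f\|_1,\qquad[f]\lesssim\|f\|_{p_\circ},\qquad
[f]\lesssim\Lambda^{1/2}\|f\|_2.
\end{equation}
(These are the estimates of Koch and Tataru \cite{KT} for the annulus.) The last
one and Lemma \ref{mass} give \eqref{M} for all $R$.

It remains to prove \eqref{split} on $\Omega$. For $R\le1$ and for
$R\ge\eps\Lambda$ it follows from \eqref{KT}. From now on $1\le R\le\eps\Lambda$.

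\subsection{Reduction to the caustic part}
On $\cZ$ the function $\phi''$ vanishes at $w_*=\sqrt{a/(1-a)}\sim\sqrt\mu$. Let
$\psi\in C_c^\infty((-2,2))$ equal $1$ on $[-1,1]$. By \eqref{geom} there is a
symmetric function $\chi(x,y)$ supported in $\cZ$, with
$\partial^\alpha\chi=O(\mu^{-|\alpha|})$, which equals $1$ if $x,y\in A_\mu$,
$a\le b$, and $|a+b-1|\le\eps\mu$. Put $\ell=R/(\lambda\mu)\le\eps\sqrt\mu$ and
\begin{equation}\label{defT}
T_B(X,Y)=(\lambda\mu)^{1-\frac d2}\int e^{i\lambda\phi(w)}m(w)B(x,y,w)\,dw.
\end{equation}
We write $T$ for $T_B$ with $B=B_0:=\chi(x,y)\psi((w-w_*)/\ell)$.

\begin{prop}\label{caustic}
For $q=p_\circ'$ and $q=\infty$ we have
$\|Tg\|_{L^q(\Omega)}\lesssim R^{1/2}\|g\|_2$.
\end{prop}

We first deduce \eqref{split}. On $\cZ$ choose $\rho\sim\sqrt\mu$ as in Lemma
\ref{point}, with $c$ so small that $[w_*-2\ell,w_*+2\ell]\subset[\rho,1]$. Let
$\widetilde T$ be the part of $P$ obtained, for $a\le b$, by inserting $B_0$ in
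the two straight parts of $K(a,b)$, and extended by parity. It is a linear
combination, with bounded coefficients, of the kernels $T(X,\pm Y)$ and their
conjugates. Since $T(X,Y)$ is symmetric, Proposition \ref{caustic} and duality
give $|\inp{\widetilde Tf}g|\lesssim R^{1/2}\|f\|_p\|g\|_2$ for $p=1,p_\circ$.

We claim that $|P-\widetilde T|\lesssim R^{-\kappa}$ on $\Omega\times\Omega$ where
$\varrho\ge R$. Assume $a\le b$. Lemma \ref{offc} takes care of $(1-\chi)P$. In
$\chi P-\widetilde T$, the term $K(b,a)$ and the arc of $K(a,b)$ contribute
$O(\Lambda^{-\kappa})$, since their estimates did not involve $D$. What is left is
\eqref{line} with the extra factor $1-\psi((w-w_*)/\ell)$, and its conjugate. By
\eqref{deriv},
\[
w|\phi''|\ge|k-a|\ge w|w-w_*|/4,
\]
so $|\phi''|\ge\ell/4$ on the support of the amplitude. The supremum and the total
variation of the amplitude are $O(\mu^{-d/4})$. By van der Corput's lemma, the
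contribution is at most a constant times
\[
(\lambda\mu)^{1-\frac d2}\mu^{-\frac d4}(\lambda\ell)^{-\frac12}
=\Lambda^{-\kappa}(\Lambda/R)^{\frac12}\le R^{-\kappa}.
\]
This proves the claim.

Finally, $\varrho\sim\Lambda$ on the support of $\widetilde T$, while
$R\le\eps\Lambda$. So $\widetilde T$ vanishes on related pairs $Q\sim Q'$ of cubes
of side $R$, and \eqref{splitM} holds for $P-\widetilde T$, with $M\lesssim1$ by
\eqref{KT}. This gives \eqref{split}, and hence Theorem \ref{annulus}.

\subsection{The $L^2$ estimate}
We call $B$ \emph{admissible} if it is supported in the support of $B_0$ and, as a
function of $(x/\mu,y/\mu,(w-w_*)/\ell)$, has uniformly bounded derivatives of
each order $\ge0$.

\begin{lem}\label{l2}
If $B$ is admissible, then $\|T_B\|_{2\to2}\lesssim R$.
\end{lem}

\begin{proof}
The substitution $w=w_*+\ell s$ gives
\[
T_B(X,Y)=R\Lambda^{-\frac d2}\int_{-2}^2
\big(e^{i\Lambda\Psi_s}G_s\big)(X/\Lambda,Y/\Lambda)\,ds,
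\]
where $\Psi_s(x/\mu,y/\mu)=\mu^{-3/2}\phi(w_*+\ell s)$. The amplitude $G_s$ has
bounded derivatives and is supported within distance $O(1)$ of the diagonal. Write
$\phi=(\arctan w-w)+a^2/w+(1-b^2)w$. This shows that $\mu^{-3/2}\phi$ has bounded
derivatives in $(x/\mu,y/\mu,w/\sqrt\mu)$ on a fixed neighborhood of the support.
So $\Psi_s$ has bounded derivatives, and $\Psi_s-\Psi_0=O(\eps)$ in $C^2$.

H\"ormander's theorem \cite[Ch.~IX, \S1.1]{St} states that a kernel
$e^{i\Lambda\Psi}G$, with $G$ supported in a unit ball, defines an operator of
norm $O(\Lambda^{-d/2})$ on $L^2(\R^d)$, provided that the derivatives of $\Psi$
and $G$ are bounded and the determinant of the mixed Hessian of $\Psi$ is bounded
away from zero. We apply it to the pieces of a partition of unity at unit scale.
These are almost orthogonal by the support property of $G_s$. Dilation by
$\Lambda$ multiplies the norm by $\Lambda^d$. Thus it suffices to show that the
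mixed Hessian of $\Psi_0$ has determinant of size $\sim1$, uniformly in small
$\eps$.

This matrix is $\sqrt\mu\,\partial_x\partial_y^\intercal\phi_*$, where
$\phi_*=\phi(w_*)$ is a function of $a=|\xi|$ and $b=|\eta|$. We have
$\phi'(w_*)=D=O(\eps\mu)$ and $w_*'=dw_*/da=w_*/(2a(1-a))\sim\mu^{-1/2}$. Hence
\[
\partial_a\phi_*=2a/w_*+Dw_*',\qquad\partial_a^2\phi_*=-2w_*+Dw_*'',\qquad
\nabla_\eta\phi_*=-2w_*\eta.
\]
Put $e=\xi/a$. Since $2\partial_x=\partial_\eta+\partial_\xi$ and
$2\partial_y=\partial_\eta-\partial_\xi$, we obtain
\[
-2\,\partial_x\partial_y^\intercal\phi_*=(w_*+w_*^{-1})(I-ee^\intercal)
+w_*'(e\eta^\intercal-\eta e^\intercal)+O(\eps\mu^{-1/2}).
\]
In an orthonormal basis which starts with $e$ and with the direction of
$\eta-(\eta\cdot e)e$, one reads off that the main term has determinant
$(w_*'b\sin\vartheta)^2(w_*+w_*^{-1})^{d-2}$. By \eqref{geom} this is
$\sim\mu^{-d/2}$, as required.
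\end{proof}

\subsection{Proof of Proposition \ref{caustic}}\label{quasi}
In the variable $x$ the Hermite operator is
$H=-\lambda^{-1}\Delta_x+\lambda|x|^2$. Put
\[
\cL=\frac{H-\lambda}{\lambda\mu}=-\Delta_X-\frac{1-|x|^2}\mu,
\]
so that $R\cL=\ell(H-\lambda)$. From $\nabla_x\phi=\xi/w-w\eta$ one checks that
$U=e^{i\lambda\phi}(w+w^{-1})^{d/2}$ solves the Schr\"odinger equation
$(H-\lambda)U=i(1+w^2)\partial_wU$. Since $e^{i\lambda\phi}m=U/(1+w^2)$, an
integration by parts in \eqref{defT} gives $R\cL T_B=T_{B'}$, where
\[
B'=-\ell\big(i(1+w^2)\partial_wB+2i\nabla_x\phi\cdot\nabla_xB
+\lambda^{-1}\Delta_xB\big).
\]
Admissibility is preserved by $\ell\partial_w$, by $\ell\sqrt\mu\,\nabla_x$, and
by multiplication by $\mu^{-1/2}\nabla_x\phi$. Also
$\ell/\lambda=R^{-1}(\ell\sqrt\mu)^2$. So $B'$ is admissible if $B$ is. By Lemma
\ref{l2}, the function $u=Tg\in C_c^\infty$ satisfies
\begin{equation}\label{qm}
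\|(R\cL)^ju\|_2\lesssim R\|g\|_2,\qquad0\le j\le d.
\end{equation}

We finish with the usual passage from eigenfunctions to approximate
eigenfunctions (cf.\ \cite{Cu}). Expand $u=\sum_\tau u_\tau$ with
$\cL u_\tau=\tau u_\tau$, where $\tau=(\lambda'-\lambda)/(\lambda\mu)$ and
$\lambda'$ runs over the eigenvalues of $H$. If $|\tau|\le c$ with $c$ small, then
$\sqrt\lambda A_\mu\subset\sqrt{\lambda'}A_\mu^*$, and $\lambda'\mu^{3/2}\ge1$
because $\Lambda\ge1/\eps$. The kernel $P$ is that of $\lambda\mu$ times an
orthogonal projection. So the dual form of \eqref{KT}, applied to $\lambda'$,
gives $\|u_\tau\|_{L^q(\Omega)}\lesssim(\lambda\mu)^{-1/2}\|u_\tau\|_2$. Since
$R\le\lambda\mu$, we have $\sum_\tau(1+R^2\tau^2)^{-1}\lesssim\lambda\mu/R$. By
the Cauchy--Schwarz inequality and \eqref{qm},
\[
\sum_{|\tau|\le c}\|u_\tau\|_{L^q(\Omega)}
\lesssim R^{-1/2}\big(\|u\|_2+\|R\cL u\|_2\big)\lesssim R^{1/2}\|g\|_2.
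\]

Let $v=\sum_{|\tau|>c}u_\tau$. The potential in $\cL$ and its derivatives in $X$
are bounded on the unit neighborhood of $\Omega$. Interior elliptic regularity and
Sobolev embedding on unit balls therefore give
\[
\|v\|_2+\|v\|_{L^\infty(\Omega)}\lesssim\|v\|_2+\|\cL^dv\|_2
\lesssim\|\cL^du\|_2\lesssim\|g\|_2.
\]
Hence $\|v\|_{L^q(\Omega)}\lesssim\|g\|_2\le R^{1/2}\|g\|_2$. \qed

\section{Global bounds: Proof of Theorem \ref{global}}\label{sec:global}

For $d=2$ the theorem follows, as noted in \cite{JLR}, from the known bound
$\|\Pi_\lambda\|_{2\to\infty}\lesssim1$ \cite{KT}, by interpolation, duality, and
$\Pi_\lambda^2=\Pi_\lambda$.

Let $d\ge3$ and $p=2d/(d+2)$. As in \cite{JLR}, we start from
$\Pi_\lambda=\pi^{-1}\int_0^\pi e^{it(\lambda-H)}dt$. Fix $\eps>0$. By Mehler's
formula, $\|e^{-itH}\|_{1\to\infty}\lesssim|\sin2t|^{-d/2}$,
$\|e^{-\eps H}\|_{1\to1}\le1$, and $e^{-\eps H}$ maps $L^p$ to $L^2$. In
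particular, $M=\sup_\lambda e^{-\eps\lambda}\|\Pi_\lambda\|_{p\to2}$ is finite.
For $R>0$ let $I=\{t\in[0,\pi]:\dist(t,\frac\pi2\mathbb Z)<R\}$. By Bessel's
inequality,
\[
\Big\|\int_Ie^{it(\lambda-H)}e^{-\eps H}f\,dt\Big\|_2^2
\le M^2\|f\|_p^2\sum_{\lambda'}\Big|\int_Ie^{it(\lambda-\lambda')}dt\Big|^2
\lesssim RM^2\|f\|_p^2.
\]
Using the $L^1$--$L^\infty$ bound outside $I$, we get
\[
e^{-\eps\lambda}|\inp{\Pi_\lambda f}g|\lesssim
MR^{1/2}\|f\|_p\|g\|_2+R^{-\frac{d-2}2}\|f\|_1\|g\|_1.
\]
This is \eqref{splitM} with $d-1$ in place of $d$ in the exponents. As in the
proof of Proposition \ref{boot}, $e^{-\eps\lambda}\Pi_\lambda$ has the restricted
weak type bound $CM^{(d-2)/(d-1)}$ at $\mathfrak F$ and $\mathfrak F'$, and
\[
M^2\le\sup_\lambda e^{-\eps\lambda}\|\Pi_\lambda\|_{p\to p'}
\lesssim M^{\frac{d-2}{d-1}}.
\]
So $M\lesssim1$ uniformly in $\eps$. Letting $\eps\to0$, we obtain the asserted
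bounds at $\mathfrak E$, $\mathfrak F$, and the dual points. Interpolation with
$\|\Pi_\lambda\|_{2\to2}=1$ gives the rest. \qed

\begin{thebibliography}{99}

\bibitem{AW} R. Askey and S. Wainger, \emph{Mean convergence of expansions in
Laguerre and Hermite series}, Amer. J. Math. \textbf{87} (1965), 695--708.

\bibitem{BS} J.-G. Bak and A. Seeger, \emph{Extensions of the Stein--Tomas
theorem}, Math. Res. Lett. \textbf{18} (2011), 767--781.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An
introduction}, Springer, 1976.

\bibitem{Bo} J. Bourgain, \emph{Estimations de certaines fonctions maximales},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 499--502.

\bibitem{Cu} J.-C. Cuenin, \emph{From spectral cluster to uniform resolvent
estimates on compact manifolds}, arXiv:2011.07254.

\bibitem{Gu} S. Guti\'errez, \emph{A note on restricted weak-type estimates for
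Bochner--Riesz operators with negative index in $\R^n$, $n\ge2$}, Proc. Amer.
Math. Soc. \textbf{128} (2000), 495--501.

\bibitem{HZZ} B. Hanin, S. Zelditch, and P. Zhou, \emph{Scaling of harmonic
oscillator eigenfunctions and their nodal sets around the caustic},
arXiv:1602.06848.

\bibitem{JLR} E. Jeong, S. Lee, and J. Ryu, \emph{Bounds on the Hermite spectral
projection operator}, J. Funct. Anal. \textbf{286} (2024), 110175. Statements are
cited from arXiv:2210.03385.

\bibitem{JLR2} E. Jeong, S. Lee, and J. Ryu, \emph{Endpoint eigenfunction bounds
for the Hermite operator}, J. Eur. Math. Soc. \textbf{28} (2026), 1313--1352.

\bibitem{Ka} G. E. Karadzhov, \emph{Riesz summability of multiple Hermite series
in $L^p$ spaces}, C. R. Acad. Bulgare Sci. \textbf{47} (1994), 5--8.

\bibitem{KT} H. Koch and D. Tataru, \emph{$L^p$ eigenfunction bounds for the
Hermite operator}, Duke Math. J. \textbf{128} (2005), 369--392.

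\bibitem{So} C. D. Sogge, \emph{Localized $L^p$-estimates of eigenfunctions: a
note on an article of Hezari and Rivi\`ere}, Adv. Math. \textbf{289} (2016),
384--396.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods,
orthogonality, and oscillatory integrals}, Princeton Univ. Press, 1993.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math.
Soc., 1975.

\bibitem{Th93} S. Thangavelu, \emph{Lectures on Hermite and Laguerre expansions},
Princeton Univ. Press, 1993.

\bibitem{Th98} S. Thangavelu, \emph{Hermite and special Hermite expansions
revisited}, Duke Math. J. \textbf{94} (1998), 257--278.

\bibitem{To} P. A. Tomas, \emph{A restriction theorem for the Fourier transform},
Bull. Amer. Math. Soc. \textbf{81} (1975), 477--478.

\bibitem{WZ} X. Wang and C. Zhang, \emph{Sharp local $L^p$ estimates for the
Hermite eigenfunctions}, arXiv:2308.11178.

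\end{thebibliography}

\end{document}
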